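\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak h}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}{Example}

\begin{document}
\title[The cohomology of Shimura curves from two echelon forms]{The cohomology of Shimura curves\\from two echelon forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ba\"it and Page showed that the cohomology of a Shimura curve can be computed
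from a fundamental polygon in time quasi-linear in its area. We give a short
proof: substitutions along a spanning tree leave a single long relation, and two
echelon forms then give a sparse basis of the cohomology. The argument applies to
every co-compact Fuchsian group and every finite-dimensional representation in
characteristic zero. We also recover their theorem on presentations with handles
from two identities in a free group.
\end{abstract}

\maketitle

\section{Introduction}
One of the main ways of computing Hilbert modular forms goes through Shimura
curves. In the method of Greenberg and Voight~\cite{GV}, systems of Hecke
eigenvalues are found in a cohomology group~$H^1(\Gamma,V)$, where~$\Gamma$ is an
arithmetic Fuchsian group. A fundamental polygon of area~$\mu$ describes this
group by a linear system with $O(\mu\dim V)$ equations and unknowns, which is
expensive to solve by general methods when~$\mu$ is large.

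Ba\"it and Page~\cite{BP} recently made the dependence on~$\mu$ quasi-linear.
Building on work of Imbert~\cite{Imbert}, they use groupoids and dual graph
embeddings to construct a presentation of~$\Gamma$ whose long relation begins
with a commutator~$[a,b]$. A Zariski density argument then shows that,
for~$V=\Sym^k(\C^2)$ with~$k>0$, the cocycle equation can be solved for the values
at~$a$ and~$b$, and that coboundaries are detected on two further generators. This
requires genus at least~$2$; the remaining congruence groups are handled by the
finiteness theorem of Selberg and Zograf.

In this note we give shorter proofs of both of their main theorems. Throughout,
$\Gamma\subset\PSL_2(\R)$ is any co-compact Fuchsian group, of co-area~$\mu$ and
signature~$(g;\nu_1,\dots,\nu_f)$. For $0\le m\le g$, an \emph{$m$-handle
presentation} of~$\Gamma$ is one of the form
\[
  \Bigl\langle a_1,b_1,\dots,a_m,b_m,\ e_{2m+1},\dots,e_{2g},\ \gamma_1,\dots,\gamma_f
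  \Bigm| \prod_{i=1}^m[a_i,b_i]\cdot w\cdot\gamma_1\cdots\gamma_f,\
  \gamma_j^{\nu_j}\Bigr\rangle,
\]
where the word~$w$ consists of the letters~$e_i$ and~$e_i^{-1}$, each used exactly
once. For~$m=0$ it is called a \emph{one-word presentation}. The following
statement, proved in Section~\ref{sec:algos}, is \cite[Theorems~1.1 and~4.5]{BP}.

\begin{thm}\label{thm:pres}
From a fundamental polygon for~$\Gamma$ with its side pairing and an integer
$0\le m\le g$, one can compute an $m$-handle presentation of~$\Gamma$, with straight
line programs expressing its generators in terms of the side pairing and
conversely, in time $\tilde O((m+1)\mu+\sum_j\log\nu_j)$. If~$\Gamma$ is arithmetic,
the time is $\tilde O((m+1)\mu)$.
\end{thm}

Our main observation is that no handle is needed to compute cohomology. In a
one-word presentation, the torsion relations constrain one generator at a time,
and the long relation imposes only $d=\dim V$ scalar equations. Whatever these
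equations are, their echelon form gives a basis of solutions with at most~$d+1$
nonzero coordinates each. The coboundaries are spanned by~$d$ vectors, and a second
echelon form tells us which basis vectors to discard. So we need not know in
advance where the pivots are, and locating them is the only role of Zariski density
and of the hypothesis on the genus in~\cite{BP}. In Section~\ref{sec:cohomology} we
obtain in this way the following extension of \cite[Theorem~1.2]{BP}, using only
the case~$m=0$ above.

\begin{thm}\label{thm:H1}
Let~$V$ be a $d$-dimensional representation of~$\Gamma$ over a field~$K$ in which
every~$\nu_j$ is nonzero. From a fundamental polygon for~$\Gamma$, its side pairing,
and the matrices of the side pairing elements on~$V$, one can compute an explicit
basis of~$H^1(\Gamma,V)$ in $O(\mu d^3)$ operations. In particular, from the polygon
and its side pairing one can compute an explicit basis of
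\[
  H^1(\Gamma,\Sym^k(\C^2))
\]
in time $\tilde O(\mu(k+1)^3)$.
\end{thm}

As in~\cite{BP}, the integer~$k\ge0$ is even, so that~$\Gamma$ acts
on~$\Sym^k(\C^2)$, and an explicit basis is a list of cocycles
(Definition~\ref{def:cohom}). Proposition~\ref{prop:H1} also recovers the finer
bound of \cite[Proposition~5.9]{BP}, which uses fast matrix multiplication. We have
not implemented the algorithms.

The tools we combine are classical. Voight~\cite[Section~5]{Voight} eliminates
generators from the cycle relations of a polygon. Doing so along a spanning tree is
the algebraic form of Eppstein's tree-cotree decomposition~\cite{Eppstein} and of
the one face reduction of~\cite{BP}. Handle extraction goes back to
Brahana~\cite{Brahana}; see~\cite{VY} for its complexity on surfaces. Our linear
system is the one given by Fox calculus~\cite{Fox}, which Weil~\cite{Weil} used to
find the dimension of~$H^1$, and Pollack and Stevens~\cite{PS} describe modular
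symbols in a similar way by torsion relations and one long relation. From~\cite{BP}
we keep the use of straight line programs and the computation of the system from
the prefixes of the long relation.

\subsection*{Notations and conventions}
We put $[a,b]=aba^{-1}b^{-1}$. A \emph{letter} is a generator of a free group or the
inverse of one; thus $x$ and~$x^{-1}$ are different letters. A \emph{straight line
program} is a list of instructions, each of which multiplies, inverts or copies
inputs or earlier results, or produces the identity. An \emph{operation} is an
elementary operation on indices, or an arithmetic operation or zero test in the
coefficient field. In running times, field operations have unit cost, as
in~\cite[Section~5]{BP}, and~$\tilde O$ hides logarithmic factors such as the length
of an index. We fix $2<\omega\le3$ such that $d\times d$ matrices can be multiplied
in $O(d^\omega)$ operations; for Theorem~\ref{thm:H1} the reader may take~$\omega=3$.

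\section{Preliminaries}

\subsection{Side pairings.}\label{subsec:sides}
We refer to \cite[Chapters~9--10]{Beardon} for the standard facts in this section.
Let~$P$ be a compact convex fundamental polygon for~$\Gamma$ in the upper
half-plane~$\h$. Its \emph{sides} are the segments of positive length of the form
$P\cap\tau P$ with $\tau\in\Gamma\setminus\{1\}$, except that when~$\tau$ has
order~$2$ the segment is cut into two sides at the fixed point of~$\tau$. For a
side~$s$, let~$\tau_s$ be the corresponding element. Then $\bar s=\tau_s^{-1}s$ is a
side different from~$s$, and $\tau_{\bar s}=\tau_s^{-1}$. If there are~$2N$ sides, we
regard them as the letters of a free group of rank~$N$, with $s^{-1}=\bar s$.

Orient~$\partial P$, and consider the permutation sending~$s$ to the side that
follows~$\bar s$. We read each of its cycles $(s_1\,\dots\,s_\ell)$ as a word
$c=s_1\cdots s_\ell$, so that \emph{every letter occurs exactly once in the list of
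cycles}. The initial points of $s_1,\dots,s_\ell$ form a $\Gamma$-equivalence class of
vertices of~$P$. Let~$\nu_c$ be the order of their stabilisers. Exactly~$f$ cycles
have~$\nu_c>1$, and their orders are $\nu_1,\dots,\nu_f$.

\begin{thm}[Poincar\'e]\label{thm:poincare}
The angles of~$P$ at the vertices of a cycle~$c$ add up to~$2\pi/\nu_c$. The
map~$s\mapsto\tau_s$ identifies~$\Gamma$ with the quotient of the free group above by
the relations~$c^{\nu_c}$, one for each cycle~$c$.
\end{thm}
\begin{proof}
See \cite[Sections~9.3 and~9.8]{Beardon} and~\cite{Maskit}.
\end{proof}

Following~\cite{BP}, we assume that the angles are given precisely enough to
determine the~$\nu_c$, and we treat these integers as part of the input.

The image of~$\partial P$ in the surface~$\Gamma\backslash\h$ is a connected graph~$G$.
Its vertices are the cycles, and each pair $\{s,\bar s\}$ is an edge joining the
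cycle containing~$s$ to the cycle containing~$\bar s$. The complement of~$G$ is a
disc, so if there are~$q$ cycles then Euler's formula reads
\begin{equation}\label{eq:euler}
  N-(q-1)=2g.
\end{equation}

\subsection{Size of the input.}

\begin{lem}\label{lem:size}
The integers $N$, $g$ and~$f$ are~$O(\mu)$.
\end{lem}
\begin{proof}
If only two translates $P$ and~$\tau P$ meet at a vertex, then it lies in the
interior of the segment $P\cap\tau P$, so it is the fixed point of~$\tau$. Hence a
cycle with~$\nu_c=1$ has length at least~$3$, and $2N\ge3(q-f)+f$.
By~\eqref{eq:euler} this means $N\le6g+2f-3$. The Gauss--Bonnet formula gives
\[
  \mu=2\pi\Bigl(2g-2+\sum_j(1-1/\nu_j)\Bigr)\ge\pi(4g+f-4),
\]
and the additive constants are absorbed by Siegel's bound $\mu\ge\pi/21$.
\end{proof}

\begin{rem}\label{rem:orders}
Suppose that~$\Gamma$ is arithmetic, defined by a quaternion algebra over a
field~$F$. Then~$F$ contains the squares of the traces of the elements
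of~$\Gamma$~\cite[Chapter~8]{MR}, hence $\cos(2\pi/\nu_j)$. So
$\sqrt{\nu_j/2}\le\phi(\nu_j)\le2[F:\Q]$, where~$\phi$ is Euler's function. Since
$[F:\Q]=O(\log(2+\mu))$ by \cite[Lemma~3.1]{BGLS}, we get $\nu_j=O(\log^2(2+\mu))$.
Thus $\sum_j\log\nu_j=\tilde O(\mu)$, and all the~$\nu_c$ can be found in
time~$\tilde O(\mu)$ from $O(\log(2+\mu))$ digits of each angle. This estimate, of the
kind used at the end of \cite[Section~5]{BP}, is our only use of arithmeticity. It
plays no role in Theorem~\ref{thm:H1}.
\end{rem}

\section{Algorithms}\label{sec:algos}

\subsection{The one-word presentation.}

\begin{prop}\label{prop:oneword}
A one-word presentation of~$\Gamma$, with straight line programs expressing its
generators in terms of the~$\tau_s$ and conversely, can be computed in~$O(\mu)$
operations.
\end{prop}
\begin{proof}
We apply Tietze transformations to the presentation of
Theorem~\ref{thm:poincare}. If~$\nu_c=1$, put~$r_c=c$. If~$\nu_c>1$, introduce a
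generator~$z_c=c^{-1}$, and replace the relation~$c^{\nu_c}$ by the two relations
$r_c=cz_c$ and~$z_c^{\nu_c}$.

Compute a spanning tree of~$G$, with root~$c_0$. For~$c\ne c_0$, the edge from~$c$ to
its parent consists of a letter~$t_c$ occurring in the parent and of the
letter~$t_c^{-1}$ occurring in~$c$. Rotate~$r_c$ into the form~$t_c^{-1}u_c$, so that
this relation says
\begin{equation}\label{eq:subst}
  t_c=u_c.
\end{equation}
The only tree letters in~$u_c$ are the~$t_{c'}$ for the children~$c'$ of~$c$. Going
from the leaves to the root, we may therefore eliminate all the generators~$t_c$
together with the relations~\eqref{eq:subst}. Apart from the~$z_c^{\nu_c}$, a single
relation~$R$ remains. To write it down, read~$r_{c_0}$ from left to right, and on
meeting a letter~$t_c$, recursively read~$u_c$ in its place. Each~$u_c$ is read exactly
once. So this takes~$O(N)$ operations, and~$R$ consists of the~$z_c$ and of the sides
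outside the tree, each occurring exactly once. By~\eqref{eq:euler} these sides
form~$2g$ pairs $e_i,e_i^{-1}$.

Number the~$z_c$ in order of appearance, and the~$\nu_j$ accordingly. Then
$R=w_0z_1w_1\cdots z_fw_f$, where the~$w_j$ are words in the~$e_i^{\pm1}$. Put
$p_j=w_jw_{j+1}\cdots w_f$ and replace the generator~$z_j$ by its conjugate
$\gamma_j=p_j^{-1}z_jp_j$. Using $z_jp_j=p_j\gamma_j$ for $j=f,\dots,1$, we find
\[
  R=p_0\,\gamma_1\cdots\gamma_f.
\]
The relation~$z_j^{\nu_j}$ is equivalent to~$\gamma_j^{\nu_j}$, so this is a one-word
presentation with~$w=p_0$.

The formulas $z_c=c^{-1}$, $p_j=w_jp_{j+1}$ (with $p_{f+1}=1$) and
$\gamma_j=p_j^{-1}z_jp_j$ form a straight line program of length~$O(N)$ for the new
generators. In the other direction, compute the~$p_j$, then
$z_j=p_j\gamma_jp_j^{-1}$, and then the~$t_c$ by~\eqref{eq:subst}, starting from the
leaves. This again has length~$O(N)$, and~$N=O(\mu)$ by Lemma~\ref{lem:size}.
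\end{proof}

\begin{ex}
The group of signature~$(1;3)$ in \cite[Example~1]{BP} has generators
$s_1,\dots,s_5$ and cycle relations
\[
  s_1^3,\qquad s_2s_1^{-1}s_5,\qquad s_3s_2^{-1}s_4^{-1},\qquad s_4s_3^{-1}s_5^{-1}.
\]
Take $r_{c_0}=s_1z$ and the tree with edges $s_1,s_2,s_5$. The substitutions are
$s_1=s_5s_2$, $s_2=s_4^{-1}s_3$ and $s_5=s_4s_3^{-1}$, and they give
$\Gamma=\langle s_3,s_4,z\mid s_4s_3^{-1}s_4^{-1}s_3\,z,\ z^3\rangle$.
\end{ex}

\subsection{Extracting handles.}
This subsection is not needed for Theorem~\ref{thm:H1}.

\begin{lem}\label{lem:linked}
In an $m$-handle presentation of~$\Gamma$ with~$m<g$, one can find in~$O(g)$
operations letters $a,b$ and possibly empty words $u,\alpha,\beta,\delta$ such that
\[
  w=u\,a\,b\,\alpha\,a^{-1}\beta\,b^{-1}\delta.
\]
\end{lem}
\begin{proof}
No letter of~$w$ is adjacent to its inverse. Otherwise, after cancelling them, one
generator would be absent from all the relations, and $\Gamma\simeq\Z*\Gamma'$ would
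have at least two ends. But~$\Gamma$ acts properly and co-compactly by isometries
on~$\h$, so it has one end, like~$\h$~\cite[Chapter~I.8]{BH}.

Now read~$w$ from the left, and stop at the first letter~$a^{-1}$ whose inverse~$a$ has
already been read. The letter~$b$ following~$a$ is not~$a^{-1}$, and~$b^{-1}$ comes
after~$a^{-1}$, since we would otherwise have stopped earlier.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
Start from Proposition~\ref{prop:oneword}. To add a handle, decompose~$w$ as in
Lemma~\ref{lem:linked} and put
\[
  a'=u\,a\,(u\beta\alpha)^{-1},\qquad b'=u\beta\alpha\,b\,(u\beta)^{-1}.
\]
The words $u,\alpha,\beta$ do not involve $a^{\pm1}$ or~$b^{\pm1}$. Replacing~$(a,b)$
by~$(a',b')$ is therefore a change of basis of the free group, given in both
directions by straight line programs of length~$O(g)$. We have
$a'b'=uab(u\beta)^{-1}$ and
$a'^{-1}b'^{-1}=u\beta\alpha\,a^{-1}\beta\,b^{-1}(u\beta\alpha)^{-1}$, so that
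\[
  w=[a',b']\cdot u\beta\alpha\delta .
\]
The word~$u\beta\alpha\delta$ contains each remaining letter of~$w$ exactly once, so
we have gained a handle in~$O(g)$ operations. Repeat this~$m$ times and compose the
programs. The total is $O((m+1)\mu)$ operations, plus the time needed to write the
exponents~$\nu_j$. The arithmetic case follows from Remark~\ref{rem:orders}.
\end{proof}

\section{Cohomology of Fuchsian groups}\label{sec:cohomology}

Let~$V=K^d$ be a representation of~$\Gamma$ over a field~$K$ in which every~$\nu_j$ is
nonzero. Fix a one-word presentation of~$\Gamma$. We write $x_1,\dots,x_n$ for its
generators $e_1,\dots,e_{2g},\gamma_1,\dots,\gamma_f$, so that $n=2g+f$, and
$R=w\gamma_1\cdots\gamma_f$ for its long relation.

\begin{defn}\label{def:cohom}
Let~$Z^1$ be the space of \emph{cocycles}, the maps $\sigma\colon\Gamma\to V$ with
$\sigma(xy)=\sigma(x)+x\sigma(y)$, and let~$B^1$ be the subspace of
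\emph{coboundaries} $x\mapsto(x-1)v$, where~$v\in V$. Then $H^1(\Gamma,V)=Z^1/B^1$. We
identify a cocycle~$\sigma$ with $(\sigma(x_i))_i\in V^n$. An \emph{explicit basis}
of~$H^1(\Gamma,V)$ is a basis of a subspace $H\subset V^n$ with $Z^1=B^1\oplus H$.
\end{defn}

This is the output required by \cite[Definition~5.1]{BP}. Here and there, the zero
components of a vector of~$V^n$ are not stored, since the output would otherwise
have quadratic size. The following lemma contains all the linear algebra we need.

\begin{lem}\label{lem:echelon}
Let $D$ be a $d\times M$ matrix and~$\Delta$ an $M\times d$ matrix over~$K$, with
$D\Delta=0$ and~$M\le nd$. Let~$J$ be the set of pivot columns of the reduced row
echelon form of~$D$, so that~$|J|\le d$. In~$O(nd^\omega)$ operations one can compute a
basis of a complement of~$\im\Delta$ in~$\ker D$, each of whose vectors has exactly
one nonzero coordinate outside~$J$.
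\end{lem}
\begin{proof}
Let $L=\{1,\dots,M\}\setminus J$. Forgetting the coordinates in~$J$ is an isomorphism
$\ker D\to K^L$. Let~$(h_l)_{l\in L}$ be the basis of~$\ker D$ corresponding to the
standard basis of~$K^L$. The coordinates of~$h_l$ in~$J$ are read off from column~$l$
of the echelon form, with a change of sign.

The isomorphism maps~$\im\Delta$ to the row space of the $d\times|L|$ matrix formed by
the columns of~$\Delta^{\mathsf T}$ indexed by~$L$. Compute the echelon form of this
matrix, and let~$I\subset L$ be its set of pivot columns. The projection $K^L\to K^I$
is bijective on the row space, so its kernel is a complement of the row space.
Hence $(h_l)_{l\in L\setminus I}$ is a basis as required.

We have computed two reduced echelon forms of matrices with~$d$ rows and at most~$nd$
columns. Each takes~$O(nd^3)$ operations by Gaussian elimination,
or~$O(nd^\omega)$ by \cite[Section~3.5]{JPS}.
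\end{proof}

\begin{prop}\label{prop:H1}
From the one-word presentation and the matrices of the~$x_i$ on~$V$, one can compute
an explicit basis of~$H^1(\Gamma,V)$
\begin{enumerate}
  \item in~$O(nd^3)$ operations in general;
  \item in~$O(nd^\omega)$ operations if $g\ge1$, $K\subset\C$ and
    $V\otimes_K\C\simeq\Sym^k(\C^2)$.
\end{enumerate}
\end{prop}
\begin{proof}
A map~$\sigma$ is a cocycle if and only if $x\mapsto(\sigma(x),x)$ is a homomorphism
to~$V\rtimes\Gamma$. So every $(v_i)\in V^n$ defines a cocycle~$\sigma$ of the free
group on the~$x_i$, and~$\sigma$ descends to~$\Gamma$ exactly when it vanishes on the
relations.

For a relation~$x_i^\nu$, the condition is $(1+x_i+\dots+x_i^{\nu-1})v_i=0$. The
polynomials $X-1$ and $1+X+\dots+X^{\nu-1}$ are coprime over~$K$, and their product
annihilates the action of~$x_i$. The condition is thus equivalent to
$v_i\in(x_i-1)V$. Accordingly, put
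\[
  W=\bigoplus_{i=1}^nW_i\subset V^n,\qquad
  W_i=\begin{cases}V&\text{if }i\le2g,\\(x_i-1)V&\text{if }i>2g.\end{cases}
\]
For the long relation, the cocycle rule gives $\sigma(R)=\sum_iD_iv_i$, where a
prefix of~$R$ of the form~$px_i$ contributes the term~$p$ to~$D_i$, and a prefix of the
form~$px_i^{-1}$ contributes the term~$-px_i^{-1}$. Therefore $Z^1=\ker D$ and
$B^1=\im\Delta$, where
\[
  V\xrightarrow{\ \Delta\ }W\xrightarrow{\ D\ }V,\qquad
  \Delta(v)=((x_i-1)v)_i,\qquad D((v_i)_i)=\sum_iD_iv_i.
\]

Since~$R$ has length at most~$2n$, we obtain the matrices of all its prefixes, and
hence all the~$D_i$, with~$O(n)$ products and inversions of $d\times d$ matrices. For
each~$i$, factor the matrix of~$x_i-1$ as~$E_iF_i$, where the columns of~$E_i$ are a
basis of~$W_i$. For~$i\le2g$ we take~$E_i=1$. For~$i>2g$ we take for~$E_i$ the pivot
columns of~$x_i-1$, and for~$F_i$ the nonzero rows of its reduced echelon form. In the
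resulting basis of~$W$, the matrix of~$D$ has blocks~$D_iE_i$ and that of~$\Delta$ has
blocks~$F_i$. Lemma~\ref{lem:echelon} now gives a basis of a complement of~$B^1$
in~$Z^1$. So far we have used~$O(nd^\omega)$ operations.

It remains to write these vectors, of which there are at most~$nd$, in the
coordinates of~$V^n$. Each is a combination of at most~$d+1$ basis vectors of~$W$, and
each basis vector of~$W$ lies in a single factor~$V$. This costs~$O(d^2)$ operations per
vector, which proves~(1).

For~(2), only this last step has to be improved. Write
$w=uab\alpha a^{-1}\beta b^{-1}\delta$ by Lemma~\ref{lem:linked}, put~$y=b\alpha$, and
number the generators so that~$x_1=a^{\pm1}$. According to the sign, $D_1$ is
$ua(1-y)a^{-1}$ or $-ua(1-y)$. The exponent sum of~$b$ defines a homomorphism
$\Gamma\to\Z$ sending~$y$ to~$1$. So~$y$ has infinite order, and it is hyperbolic
because~$\Gamma$ is co-compact. Its eigenvalues on~$\Sym^k(\C^2)$ are then distinct,
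and~$D_1$ has rank at least~$d-1$. Hence at most one pivot of~$D$ lies outside the
block~$W_1=V$, which has its standard basis. Each of our vectors is thus the sum of an
element of~$W_1$ and of multiples of at most two other basis vectors, and can be
written in~$O(d)$ operations.
\end{proof}

A one-handle presentation is in particular a one-word presentation, so part~(2)
contains \cite[Proposition~5.9]{BP}.

\begin{proof}[Proof of Theorem~\ref{thm:H1}]
Apply Proposition~\ref{prop:oneword}, evaluate the straight line program
in~$\GL(V)$ to get the matrices of the~$x_i$, and apply Proposition~\ref{prop:H1}(1).
By Lemma~\ref{lem:size} this takes~$O(\mu d^3)$ operations. The values of the~$\nu_c$
are never used: we only need to know which of them equal~$1$.

For $V=\Sym^k(\C^2)$ we have~$d=k+1$. Each column of the matrix of~$\tau_s$ on~$V$ lists
the coefficients of a product of~$k$ linear forms in two variables, and is computed
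in~$O(d^2)$ operations. So the input matrices are also obtained in~$O(\mu d^3)$
operations.
\end{proof}

\begin{rem}
For Hecke operators one has to evaluate cocycles and to express classes in the
basis. Running the second program of Proposition~\ref{prop:oneword}
in~$V\rtimes\GL(V)$ gives the values of a cocycle at the~$\tau_s$, hence at any word in
them. To express the class of a cocycle, take its coordinates in~$L$, and clear those
in~$I$ by subtracting multiples of the rows of the second echelon form in
Lemma~\ref{lem:echelon}. The remaining entries are the coordinates of the class.
\end{rem}

\end{document}
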